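# Necessary and sufficient conditions for the asymptotic normality of QML estimators in VARMA models with time-dependent coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Gaussian quasi-maximum likelihood estimator (QMLE) in vector ARMA models whose coefficients and innovation covariance are deterministic functions of time. The existing theory requires exponentially decaying weights, a convergent average information and more than four moments. We remove these three requirements. Under a second-order moment condition, the standardized estimator of the dynamic parameters is asymptotically standard normal whenever one explicit matrix norm tends to zero. For Gaussian, Student and many other innovation laws, this condition is also necessary. When the coefficients are affine in the parameters, the criterion applies to the global QMLE with no stability assumption on the autoregressive part. We also prove strong consistency when the weights grow subexponentially, and we characterize the innovation sequences for which the usual asymptotics hold in all regular models. Examples show that the conditions are sharp.

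## 1 Introduction

In a stationary VARMA model, two moments suffice for the asymptotic normality of the estimated coefficients, and four are needed only for the innovation covariance (Dunsmuir & Hannan, 1976). Much less is known once the coefficients move with time, because ergodic and spectral tools are lost.

Azrak & Mélard (2006) treated univariate models with time-dependent coefficients. Alj, Ley & Mélard (2015), hereafter ALM, considered the vector case (tdVARMA); see also Alj et al. (2017). Theorem 3.1 of ALM asserts that some sequence of local maximizers of the quasi-likelihood is strongly consistent and asymptotically normal. It assumes eight moments, three derivatives, exponentially decaying weights, a limiting information matrix and two bounds on multiple sums. Later work covers triangular arrays and lowers the moment order (Azrak & Mélard, 2021; Mélard, 2022; Alj, Azrak & Mélard, 2025). To our knowledge, the best of these results need moments of order $4+\delta$ and keep both the exponential decay and the rate $\sqrt n$.

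The present paper determines what is actually needed.

1. Asymptotic normality of the dynamic parameters follows from $\kappa_n\to0$, where $\kappa_n$ is the operator norm of the standardized matrix of weights. No decay rate or growth rate of the information is prescribed. For a large class of innovation laws, $\kappa_n\to0$ is also **necessary** (Theorems 2.2, 2.3 and 3.2).
2. The global QMLE is strongly consistent under a second-order tail condition, even if the weights **grow** subexponentially (Theorem 2.1).
3. In the regime studied by ALM, one derivative and the moment orders of the stationary theory suffice. For the dynamic parameters, the exact condition on the innovations is of Lindeberg type (Theorems 3.1 and 3.3).

Our smoothness conditions bear on a neighbourhood of the true value, whereas ALM impose their bounds at that value only. This is unavoidable: Section 4.2 shows that their Theorem 3.1, read literally, is false.

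Three other lines of work are close to ours.

- Dahlhaus (2000) and Bardet, Doukhan & Wintenberger (2020) assume local stationarity. Bibi & Francq (2003) and Francq & Gautier (2004) assume recurrent regimes. We use neither structure.
- For the scalar AR(1), the boundary of asymptotic normality is known from Chan & Wei (1987), Giraitis & Phillips (2006) and Phillips & Magdalinos (2007). Spectral norm conditions are classical for quadratic forms (de Jong, 1987) and as sufficient conditions in Gaussian likelihood theory (Mardia & Marshall, 1984; for stationary arrays see Chong & Mies, 2025). Our converse concerns the estimator itself, which behaves like a ratio of dependent quadratic forms.
- The consistency proof combines the entropy and truncation argument of van de Geer & Wegkamp (1996) with a small-ball bound in the spirit of Simchowitz et al. (2018). Its growth condition is analogous to that of Lai & Wei (1982) in linear regression.

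Section 2 treats a general linear model and Section 3 specializes to tdVARMA models. Section 4 gives examples. The theorems are proved in Appendix A and the examples are verified in Appendix B.

## 2 QMLE for a general linear multivariate model

### 2.1 Preliminaries

We write $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$ for the Euclidean, operator and Frobenius norms, and $\partial$ for any first-order partial derivative. Positive constants $c,C$ may change from line to line.

The parameter is $\theta=(\beta,\gamma)\in\Theta=\mathcal B\times\Gamma$. The sets $\mathcal B\subset\mathbb R^m$ and $\Gamma\subset\mathbb R^{m'}$ are compact and convex, and the true value $\theta^0$ is interior. Either component may be absent. Given residuals $e_t(\beta)\in\mathbb R^r$ and positive definite deterministic matrices $\Sigma_t(\gamma)$, let
$$Q_n(\theta)=\frac12\sum_{t=1}^n\big\{\log\det\Sigma_t(\gamma)+e_t(\beta)^\top\Sigma_t(\gamma)^{-1}e_t(\beta)\big\}.$$
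The *QMLE* is any measurable minimizer of $Q_n$ over $\Theta$.

We suppose that, for deterministic square matrices $G_t$ with $G_tG_t^\top=\Sigma_t(\gamma^0)$,
$$G_t^{-1}e_t(\beta)=\xi_t+\sum_{s<t}\Psi_{ts}(\beta)\xi_s,\qquad \Psi_{ts}(\beta^0)=0. \tag{2.1}$$
The $\xi_t$, $t\ge1$, are independent with mean $0$ and covariance $I_r$. They need not be identically distributed. The $\Psi_{ts}$ are deterministic and continuously differentiable, and so are
$$P_t(\gamma)=G_t^\top\Sigma_t(\gamma)^{-1}G_t .$$

Let $\xi\in\mathbb R^{nr}$ stack $\xi_1,\dots,\xi_n$, and let $\Psi(\beta)$ be the strictly lower block triangular matrix with blocks $\Psi_{ts}(\beta)$, $s<t\le n$. The information matrix is block diagonal. Its blocks, evaluated at $\theta^0$, are
$$V_n=\big(\operatorname{tr}(\partial_i\Psi^\top\partial_j\Psi)\big)_{i,j},\qquad U_n=\Big(\tfrac12\sum_{t\le n}\operatorname{tr}(\partial_iP_t\,\partial_jP_t)\Big)_{i,j}.$$
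When $V_n$ is invertible, put
$$u=V_n^{1/2}(\beta-\beta^0),\qquad K_{ni}=\frac{\partial\Psi}{\partial u_i}\Big|_{u=0},\qquad K_n(u)=\sum_iu_iK_{ni},$$
and define
$$\kappa_n=\max_i\|K_{ni}\|. \tag{2.2}$$
The $K_{ni}$ are orthonormal for the Frobenius inner product. For $m=1$ we have $\kappa_n=\|\partial\Psi(\beta^0)\|/\|\partial\Psi(\beta^0)\|_F$. Thus $\kappa_n\to0$ means that no single linear combination of the innovations carries a fixed share of the information.

**Definition 2.1.** An estimator $\hat\theta_n\in\Theta$ is a *local QMLE* if $\hat u_n=V_n^{1/2}(\hat\beta_n-\beta^0)$ is tight and, with probability tending to one, $\hat\theta_n$ minimizes $Q_n$ over $\{|u-\hat u_n|\le1\}\times\Gamma$.

### 2.2 General theory

For consistency we use the following assumptions.

- $\mathbf H_{2.1}$: $P_t$, $P_t^{-1}$ and $\partial P_t$ are bounded uniformly in $t$ and $\gamma$. For $\gamma\ne\gamma^0$, $\liminf_n n^{-1}\sum_{t\le n}\|P_t(\gamma)-I\|_F^2>0$.
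- $\mathbf H_{2.2}$: $\max_{s<t}\sup_\beta\|\partial\Psi_{ts}(\beta)\|\le e^{o(t)}$.
- $\mathbf H_{2.3}$: For each $\delta>0$ there are $k_0$ and $c>0$ such that, for all large $n$ and all $|\beta-\beta^0|\ge\delta$, at least $cn$ indices $t\le n$ satisfy $\max_{k\le k_0}\|\Psi_{t,t-k}(\beta)\|\ge c$.
- $\mathbf H_{2.4}$: $\int_0^\infty y\,\sup_t\Pr(|\xi_t|>y)\,dy<\infty$.

**Theorem 2.1.** *Under $\mathbf H_{2.1}$–$\mathbf H_{2.4}$, the QMLE converges almost surely to $\theta^0$.*

In the next two theorems, $G_t$, $\Psi_{ts}$, $P_t$ and the law of $\xi_t$ may also depend on $n$. All bounds are then understood to be uniform in $n$.

- $\mathbf H_{2.5}$: $\lambda_{\min}(V_n)\to\infty$ and, for all $a>0$ and all $i$,
$$\sum_{s<t\le n}\ \sup_{|u|\le a}\Big\|\frac{\partial\Psi_{ts}}{\partial u_i}-(K_{ni})_{ts}\Big\|_F^2\to0 .$$
- $\mathbf H_{2.6}$: The $|\xi_t|^2$ are uniformly integrable.
- $\mathbf H_{2.7}$: The $|\xi_t|^4$ are uniformly integrable, the $\partial P_t$ are equicontinuous at $\gamma^0$, and $\liminf\lambda_{\min}(U_n/n)>0$.
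- $\mathbf H_{2.8}$: Each $\xi_t$ has a positive density $p_t$, and $\int p_t(x-h)^2/p_t(x)\,dx\le e^{C_0|h|^2}$ for all $t,h$ and some constant $C_0$.

Let $Y_n=\partial Q_n(\theta^0)/\partial\gamma$. Under $\mathbf H_{2.1}$ and $\mathbf H_{2.7}$, the matrices $\Omega_n=nU_n^{-1}\operatorname{Cov}(Y_n)U_n^{-1}$ are bounded for large $n$.

**Theorem 2.2.** *Assume $\mathbf H_{2.1}$, $\mathbf H_{2.5}$, $\mathbf H_{2.6}$ and $\kappa_n\to0$.*

*(a) A local QMLE exists. Every local QMLE is consistent in probability and satisfies*
$$V_n^{1/2}(\hat\beta_n-\beta^0)\xrightarrow{L}\mathcal N(0,I_m). \tag{2.3}$$

*(b) If $\mathbf H_{2.7}$ also holds, then along any subsequence on which $\Omega_n\to\Omega$,*
$$\big(V_n^{1/2}(\hat\beta_n-\beta^0),\ \sqrt n(\hat\gamma_n-\gamma^0)\big)\xrightarrow{L}\mathcal N\big(0,\operatorname{diag}(I_m,\Omega)\big).$$

**Theorem 2.3.** *Assume $\mathbf H_{2.1}$, $\mathbf H_{2.5}$, $\mathbf H_{2.6}$ and $\mathbf H_{2.8}$. Then a local QMLE satisfying (2.3) exists if and only if $\kappa_n\to0$.*

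**Remark 2.1.** Assumption $\mathbf H_{2.4}$ implies $\mathbf H_{2.6}$. It holds automatically for identically distributed innovations, and also when $\sup_tE|\xi_t|^{2+\delta}<\infty$.

Assumption $\mathbf H_{2.8}$ holds for the normal law. It also holds when the $\log p_t$ are Lipschitz with a common constant $C$, because the integral is then at most $\min\{e^{C|h|},1+(e^{C|h|}-1)^2\}$. This covers the Student, Laplace and logistic laws. Section 4.3 shows that $\mathbf H_{2.8}$ cannot simply be deleted, though we do not claim that it is the weakest possible condition.

## 3 VARMA models with time-dependent coefficients

### 3.1 Definition and notation

The residuals of a tdVARMA$(p,q)$ model are defined by
$$x_t=\sum_{i=1}^pA_{ti}(\beta)x_{t-i}+e_t(\beta)+\sum_{j=1}^qB_{tj}(\beta)e_{t-j}(\beta), \tag{3.1}$$
with zero values for $t<1$. As in ALM, $e_t(\beta^0)=g_t\epsilon_t$, where the $\epsilon_t$ are independent and centred with invertible covariance $\Sigma$. We take $G_t=g_t\Sigma^{1/2}$ and $\xi_t=\Sigma^{-1/2}\epsilon_t$. The vector $\gamma$ parametrizes $\Sigma_t=g_t\Sigma g_t^\top$ and may include entries of $\Sigma$.

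### 3.2 The pure moving average representation

Write (3.1) as $\mathbf A(\beta)x=\mathbf B(\beta)e(\beta)$, with lower block triangular matrices having identity diagonal blocks. Let $G=\operatorname{diag}(G_1,\dots,G_n)$ and $\tilde{\mathbf B}(\beta)=G^{-1}\mathbf B(\beta)G$. Then (2.1) holds with
$$I+\Psi(\beta)=\tilde{\mathbf B}(\beta)^{-1}\,G^{-1}\mathbf A(\beta)\mathbf A(\beta^0)^{-1}\mathbf B(\beta^0)G. \tag{3.2}$$
In the notation of ALM, $\partial_i\Psi_{t,t-k}(\beta)=G_t^{-1}\psi_{tik}(\theta,\theta^0)G_{t-k}$.

Suppose that the coefficients, their derivatives and $G_t^{\pm1}$ are bounded. By (3.2), $\mathbf H_{2.2}$ then holds if the entries in block row $t$ of $\mathbf A(\beta^0)^{-1}$ and $\mathbf B(\beta)^{-1}$ are bounded by $e^{o(t)}$, uniformly in $\beta$. Theorem 2.1 therefore allows unit roots in both parts of the model.

### 3.3 Asymptotic results

We begin with the regime in which the rate is $\sqrt n$.

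- $\mathbf H_{3.1}$: The family $(\partial P_t)_t$ and, for each fixed $k$, the family $(\partial\Psi_{t,t-k})_t$ are uniformly bounded on $\Theta$ and equicontinuous at $\theta^0$.
- $\mathbf H_{3.2}$: $\lim_{k\to\infty}\limsup_n n^{-1}\sum_{t\le n}\sum_{s<t-k}\sup_\beta\|\partial\Psi_{ts}(\beta)\|_F^2=0$.
- $\mathbf H_{3.3}$: $\liminf\lambda_{\min}(V_n/n)>0$ and $\liminf\lambda_{\min}(U_n/n)>0$.

Let $\Theta_\rho$ be the product of the closed balls of radius $\rho$ around $\beta^0$ and $\gamma^0$.

**Theorem 3.1.** *Assume $\mathbf H_{3.1}$–$\mathbf H_{3.3}$ and $\mathbf H_{2.4}$. For every sufficiently small $\rho>0$, the QMLE over $\Theta_\rho$ is strongly consistent and satisfies (2.3). If the $|\xi_t|^4$ are uniformly integrable, it also satisfies the conclusion of Theorem 2.2(b). The same statements hold for the QMLE over all of $\Theta$ when $\mathbf H_{2.1}$ and $\mathbf H_{2.3}$ hold there.*

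**Remark 3.1.** The hypotheses of ALM, with their derivative bounds taken uniformly near $\theta^0$, imply those used here for $\Theta_\rho$. When their limits $V$ and $W$ exist, we recover their covariance $V^{-1}WV^{-1}$. Their third derivatives and their conditions on multiple sums are not needed. For arrays, the proof shows that $\mathbf H_{3.1}$–$\mathbf H_{3.3}$ and $\mathbf H_{2.6}$ imply the hypotheses of Theorem 2.2(a) on $\Theta_\rho$.

The next result places no stability condition on the autoregressive part, and it also holds for arrays.

- $\mathbf H_{3.4}$: The $A_{ti}$ and $B_{tj}$ are affine in $\beta$, and $\lambda_{\min}(V_n)\to\infty$.
- $\mathbf H_{3.5}$: The blocks of $\tilde{\mathbf B}(\beta)$ are uniformly bounded, and $\|(\tilde{\mathbf B}(\beta)^{-1})_{ts}\|\le\tau_{t-s}$ on $\mathcal B$ for a fixed summable sequence $(\tau_k)$.

The invertibility condition $\mathbf H_{3.5}$ is void when $q=0$.

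**Theorem 3.2.** *Assume $\mathbf H_{2.1}$, $\mathbf H_{2.6}$, $\mathbf H_{3.4}$ and $\mathbf H_{3.5}$. If $\kappa_n\to0$, the QMLE over $\Theta$ satisfies the conclusion of Theorem 2.2(a), and that of (b) under $\mathbf H_{2.7}$. Under $\mathbf H_{2.8}$, it satisfies (2.3) if and only if $\kappa_n\to0$.*

Finally, we fix the innovations and let the model vary.

**Theorem 3.3.** *For independent $\xi_t$ with mean $0$ and covariance $I_r$, the following are equivalent.*

*(i) For all $k\ge1$ and $\delta>0$,*
$$\frac1n\sum_{k<t\le n}E\big[|\xi_t|^2|\xi_{t-k}|^2\,1\{|\xi_t||\xi_{t-k}|>\delta\sqrt n\}\big]\to0 .$$

*(ii) Every model (3.1) driven by $(\xi_t)$ and satisfying $\mathbf H_{3.1}$–$\mathbf H_{3.3}$ has, on $\Theta_\rho$ for small $\rho$, a local QMLE that is consistent in probability and satisfies (2.3).*

## 4 Some examples

### 4.1 Example 1: a root drifting to one

Let $x_t=(1-\beta b_t)x_{t-1}+\xi_t$, where $b_t\in(0,1]$ is known and nonincreasing and $0<\beta^0<1$. Then $\kappa_n\le1/(\beta^0\sqrt{V_n})$. Under $\mathbf H_{2.6}$, Theorem 3.2 gives (2.3) as soon as $V_n\to\infty$.

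For $b_t=t^{-\alpha}$, the rate is $n^{(1-\alpha)/2}$ if $0<\alpha<1$, and $\sqrt{\log n}$ if $\alpha=1$. These cases lie outside the theory of ALM.

### 4.2 Example 2: bounds at the true value do not suffice

Let $x_t=(\beta+t^4\beta^5)x_{t-1}+\xi_t$ with $\beta^0=0$ and independent symmetric signs $\xi_t$. All hypotheses of Theorem 3.1 of ALM hold, with $V=W=1$. Yet for large $n$ every stationary point of $Q_n$ lies in $(-n^{-2/3},n^{-2/3})$. Hence every sequence of local minimizers has $\sqrt n\hat\beta_n\to0$, instead of the asserted limit $\mathcal N(0,1)$.

### 4.3 Example 3: sharpness of the remaining assumptions

(a) Consider the scalar model $x_t=\gamma^{1/2}\xi_t$ with $\gamma^0=1$. Let $\bar F:[0,\infty)\to[0,1]$ be nonincreasing with $\int y\bar F(y)\,dy=\infty$. There are innovations with $\sup_t\Pr(|\xi_t|>y)\le\bar F(y)$ for $y\ge1$ for which the QMLE is not strongly consistent. So $\mathbf H_{2.4}$ is the best condition on a common tail bound. For identically distributed innovations, tightness of $\sqrt n(\hat\gamma_n-1)$ requires $E\xi_1^4<\infty$.

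(b) Exponential growth cannot be allowed in $\mathbf H_{2.2}$, at any rate. In the bivariate Gaussian VAR(1) with true coefficient $aI_2$, $a>1$, least squares is inconsistent (Phillips & Magdalinos, 2013). By convexity, so is the QMLE, although the other hypotheses of Theorem 2.1 hold.

(c) Consider the array with $x_2=n\beta x_1+\xi_2$, $x_t=\xi_t$ for $t\ne2$, and $\beta^0=0$. If $\xi_1$ is a symmetric sign and $\xi_2$ is normal, then (2.3) holds with $\kappa_n=1$. So the converse needs some assumption on the innovation laws.

## Appendix A. Proofs of the theorems

### A.1 Auxiliary results

Put $d_t(\beta)=\sum_{s<t}\Psi_{ts}(\beta)\xi_s$ and
$$D_n=\sum_{t\le n}|d_t|^2,\qquad M_n=\sum_{t\le n}\xi_t^\top P_td_t,\qquad \Phi_n=2M_n+\sum_{t\le n}d_t^\top P_td_t,$$
$$S_n(\gamma)=\sum_{t\le n}\{\xi_t^\top(P_t-I)\xi_t-\log\det P_t\}.$$
Then $2\{Q_n(\theta)-Q_n(\theta^0)\}=S_n(\gamma)+\Phi_n(\theta)$. Under $\mathbf H_{2.1}$,
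$$\Phi_n\ge cD_n-2|M_n|,\qquad ES_n(\gamma)\ge c\sum_{t\le n}\|P_t(\gamma)-I\|_F^2. \tag{A.1}$$
The $P_t$ are uniformly Lipschitz and $\Gamma$ is compact, so
$$\liminf_n\inf_{|\gamma-\gamma^0|\ge\delta}n^{-1}ES_n(\gamma)>0\qquad(\delta>0). \tag{A.2}$$

The first lemma uses the argument of Jain & Marcus (1975), together with standard symmetrization and decoupling (de la Peña & Giné, 1999).

**Lemma A.1.** *Let $F_{ts}$, $s\le t\le n$, be deterministic $r\times r$ matrix functions on a subset of $[-1,1]^d$, with supremum norms and Lipschitz constants at most $\Lambda_{ts}$. Then, with $C=C(r,d)$,*
$$E\sup\Big|\sum_{s<t}\xi_t^\top F_{ts}\xi_s\Big|^2+E\sup\sum_t\Big|\sum_{s<t}F_{ts}\xi_s\Big|^2\le C\sum_{s<t}\Lambda_{ts}^2,$$
$$E\sup\Big|\sum_t(\xi_t^\top F_{tt}\xi_t-\operatorname{tr}F_{tt})\Big|^2\le C\sum_t\Lambda_{tt}^2E|\xi_t|^4 .$$

*Proof.* Fix $\nu>\max(d,2)$. Suppose that a continuous vector-valued process satisfies $\|X(z)\|_{L^\nu}\le\sigma$ and $\|X(z)-X(z')\|_{L^\nu}\le\sigma|z-z'|$. Chaining along $2^{-j}$-nets gives
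$$\big\|\sup|X|\big\|_{L^\nu}\le C\sigma\sum_{j\ge0}2^{-j(1-d/\nu)}\le C\sigma .$$

The second and third expressions are squared norms of sums of independent centred terms. These terms are the vectors $(F_{ts}\xi_s)_{t>s}$ in one case and the scalars $\xi_t^\top F_{tt}\xi_t-\operatorname{tr}F_{tt}$ in the other. Symmetrize with independent signs and condition on $\xi$. By Khintchine's inequality in Hilbert space, the chaining bound applies with $\sigma^2=C\sum_{s<t}\Lambda_{ts}^2|\xi_s|^2$ and $\sigma^2=C\sum_t\Lambda_{tt}^2(1+|\xi_t|^4)$, respectively. Now take expectations.

For the first expression, let $\mathcal I$ be a uniformly random subset of $\{1,\dots,n\}$. The sum is four times the average over $\mathcal I$ of its restriction to $t\in\mathcal I$, $s\notin\mathcal I$. By Jensen's inequality we may fix $\mathcal I$. The two groups of variables are then independent, and we symmetrize each in turn. Two applications of Khintchine's inequality give $\sigma^2=C\sum_{s<t}\Lambda_{ts}^2|\xi_t|^2|\xi_s|^2$, whose mean is $Cr^2\sum_{s<t}\Lambda_{ts}^2$. ∎

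**Lemma A.2.** *Assume $\mathbf H_{2.1}$, $\mathbf H_{2.2}$ and $\mathbf H_{2.4}$.*

*(a) Let $\mathcal B_n\subset\{\beta\in\mathcal B:|\beta-\beta^0|\ge1/n\}$. Suppose there are $k_0$ and $c_0>0$ such that, for large $n$ and all $\beta\in\mathcal B_n$, at least $c_0n$ indices $t\le n$ satisfy $\max_{k\le k_0}\|\Psi_{t,t-k}(\beta)\|\ge c_0|\beta-\beta^0|$. Then almost surely, for large $n$, $D_n(\beta)\ge cn|\beta-\beta^0|^2$ on $\mathcal B_n$.*

*(b) For each $\eta>0$, almost surely for large $n$, $|M_n|\le\eta(D_n+n)$ and $|S_n-ES_n|\le\eta n$ on $\Theta$.*

*Proof.* By $\mathbf H_{2.4}$ and quantile coupling, the $|\xi_t|$ are dominated by i.i.d. copies of a square-integrable variable $\zeta$. Hence, for each $\ell$,
$$\limsup_n n^{-1}\sum_{t\le n}|\xi_t|^21\{|\xi_t|>\ell\}\le E\zeta^21\{\zeta>\ell\}\quad\text{a.s.} \tag{A.3}$$
In particular $|\xi|\le n$ eventually. By $\mathbf H_{2.2}$, the Lipschitz constants of $D_n$ and $M_n$ are then at most a deterministic $e^{o(n)}$. Choose deterministic nets of $\mathcal B_n$ and $\Theta$ with $e^{o(n)}$ points, such that moving to the nearest net point changes the parameter, $D_n$ and $M_n$ by at most $n^{-2}$. It suffices to prove the bounds for $D_n$ and $M_n$ on these nets. By the Borel–Cantelli lemma, we may discard at each net point an event of probability at most $Ce^{-cn}$.

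(a) Choose $\ell$ with $E\zeta^21\{\zeta>\ell\}\le1/2$. For a unit vector $v$, the variable $X=v^\top\xi_s$ has $E|X|\ge1/(2\ell)$, so $EX^+=EX^-\ge1/(4\ell)$. The Paley–Zygmund inequality, applied to $X^+$ and to $X^-$, gives
$$\Pr\{|X+a|\ge1/(8\ell)\}\ge1/(64\ell^2)\qquad\text{for all }a\in\mathbb R .$$

Fix $\beta\in\mathcal B_n$. Select at least $c_0n/(k_0+1)$ increasing times $t_j$, more than $k_0$ apart, and times $s_j\in[t_j-k_0,t_j)$ with $\|\Psi_{t_js_j}(\beta)\|\ge c_0|\beta-\beta^0|$. The variables $\xi_s$, $s\ne s_j$, determine $d_{t_1},\dots,d_{t_{j-1}}$. Given them, $|d_{t_j}|\ge c_0|\beta-\beta^0|/(8\ell)$ with probability at least $1/(64\ell^2)$. The number of $j$ for which this occurs therefore dominates a binomial variable. It exceeds $cn$ outside an exponentially small event.

(b) Write $\xi_t=\xi_t'+\xi_t''$, where $\xi_t'$ is $\xi_t1\{|\xi_t|\le\ell\}$ minus its mean, and split $M_n=M_n'+M_n''$ accordingly. For $\ell$ large, (A.3) and the Cauchy–Schwarz inequality give $|M_n''|\le\eta(D_n+n)/4$ eventually, on all of $\Theta$.

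Since $d_t$ is predictable, Hoeffding's lemma gives $E\exp(\pm\lambda M_n'-C\lambda^2\ell^2D_n)\le1$. With $\lambda=\eta/(4C\ell^2)$ we obtain, at each $\theta$,
$$\Pr\{|M_n'|>\eta(D_n+n)/4\}\le2e^{-\lambda\eta n/4}.$$

Finally, $(S_n-ES_n)/n\to0$ almost surely at each $\gamma$, by (A.3) and the strong law for bounded independent variables. The convergence is uniform because the Lipschitz constants are at most $C(1+|\xi|^2/n)$. ∎

Let $\phi(x)=\min(x^2,x^4)$. Truncation at $w_t|\xi_t|=1$ gives the following weak law.

**(W)** If $X_{nt}$ is a function of $\xi_t$ with $|X_{nt}|\le Cw_t^2|\xi_t|^2$, where $w_t=w_{nt}$ is deterministic and $\sum_tE\phi(w_t|\xi_t|)\to0$, then $\sum_t(X_{nt}-EX_{nt})\to0$ in $L^1$.

**Lemma A.3.** *Let $R_n$ be strictly lower block triangular, with $\|R_n\|_F\le C$ and $\|R_n\|\to0$. Put $b_{ts}=\|(R_n)_{ts}\|_F$ and $w_t^2=\sum_s(b_{ts}^2+b_{st}^2)$. Assume*
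$$\sum_{s<t}E\phi(b_{ts}|\xi_t||\xi_s|)+\sum_tE\phi(w_t|\xi_t|)\to0, \tag{A.4}$$
*which is automatic under $\mathbf H_{2.6}$. Then $|R_n\xi|^2-\|R_n\|_F^2=o_P(1)$.*

*Let also $X_{nt}$ be centred vector functions of $\xi_t$, with bounded total variance, satisfying the Lindeberg condition. Along any subsequence on which the variances converge, $\xi^\top R_n\xi$ and $\sum_tX_{nt}$ converge jointly to independent centred normal variables with the limiting variances.*

*Proof.* We have $\max_tw_t\le\sqrt{2r}\|R_n\|\to0$ and $\sum_tw_t^2\le C$. Under $\mathbf H_{2.6}$ the products $|\xi_t|^2|\xi_s|^2$, $s\ne t$, are uniformly integrable, and (A.4) follows.

In $\xi^\top R_n^\top R_n\xi$, the off-diagonal blocks contribute a centred variable of variance at most $2\|R_n\|^2\|R_n\|_F^2\to0$. The diagonal blocks are handled by (W). This proves the first claim.

For independent centred vectors $Z_s$ with $\sigma^2=\sum E|Z_s|^2$,
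$$E\phi\Big(\Big|\sum Z_s\Big|\Big)\le C\Big\{\phi(\sigma)+\sum E\phi(|Z_s|)\Big\}.$$
This is clear if $\sigma\ge1$. Otherwise, truncate each $Z_s$ at $1$ and recentre. Then use the fourth moment of the truncated sum and the second moment of the remainder.

Let $z_t=(R_n\xi)_t$. Apply this inequality given $\xi_t$, with $Z_s=|\xi_t|(R_n)_{ts}\xi_s$. By (A.4), $\sum_tE\phi(|\xi_t||z_t|)\to0$. So the martingale differences $\xi_t^\top z_t$ satisfy the Lindeberg condition. Their conditional variances sum to $|R_n\xi|^2$.

We may take $X_{nt}$ scalar. The conditional covariances of $\xi_t^\top z_t$ and $X_{nt}$ sum to $\mu^\top R_n\xi$, where $\mu_t=E(\xi_tX_{nt})$ and $|\mu_t|^2\le EX_{nt}^2$. This sum has mean zero and variance at most $C\|R_n\|^2\to0$. A martingale array satisfying the Lindeberg condition, whose conditional variance converges in probability to a constant, is asymptotically normal with that variance (Hall & Heyde, 1980, Corollary 3.1). The Cramér–Wold device completes the proof. ∎

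### A.2 Proofs of Theorems 2.1 and 2.2

*Theorem 2.1.* By (A.1) and Lemma A.2(b), almost surely for large $n$,
$$2\{Q_n(\theta)-Q_n(\theta^0)\}\ge ES_n(\gamma)+(c-2\eta)D_n(\beta)-3\eta n\quad\text{on }\Theta .$$
Fix $\delta>0$. If $|\gamma-\gamma^0|\ge\delta$, use (A.2). If $|\beta-\beta^0|\ge\delta$, use Lemma A.2(a), which applies by $\mathbf H_{2.3}$ and the boundedness of $\mathcal B$. For $\eta$ small, the right side is positive in both cases. ∎

*Theorem 2.2.* Put $\Delta_{ni}=\xi^\top K_{ni}\xi$ and $(J_n)_{ij}=(K_{ni}\xi)^\top K_{nj}\xi$. Then $E|\Delta_n|^2=E\operatorname{tr}J_n=m$. Steps 1 and 2 do not use $\kappa_n\to0$.

**Step 1: expansion.** For $a>0$ and $0<\delta\le\operatorname{diam}\Gamma$,
$$\limsup_nE\sup_{|u|\le a,\ |\gamma-\gamma^0|\le\delta}\big|\Phi_n-2u^\top\Delta_n-u^\top J_nu\big|\le C_a\delta. \tag{A.5}$$
To see this, rescale $u$ by $a$ and $\gamma-\gamma^0$ by $\delta$. By $\mathbf H_{2.5}$, Lemma A.1 applies to the blocks of $\Psi-K_n(u)$ with $\sum\Lambda_{ts}^2\to0$. It applies to $(P_t-I)\Psi_{ts}$ with $\sum\Lambda_{ts}^2\le C_a\delta^2$. These two bounds control $M_n-u^\top\Delta_n$. The first also gives $E\sup|\Psi\xi-K_n(u)\xi|^2\to0$. Since $|\sum d_t^\top(P_t-I)d_t|\le C\delta|\Psi\xi|^2$, (A.5) follows.

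**Step 2: normal equations.** By (W) with $w_t=n^{-1/2}$ and the Lipschitz bound, $\sup_\gamma|S_n-ES_n|=o_P(n)$. For a local QMLE, comparison with $(\hat\beta_n,\gamma^0)$ and (A.5) show that $S_n(\hat\gamma_n)$ is bounded above in probability. By (A.2), $\hat\gamma_n\to\gamma^0$ in probability. Hence the remainder in (A.5) is $o_P(1)$ at $\gamma=\hat\gamma_n$, uniformly for bounded $u$.

Let $v_n=J_n\hat u_n+\Delta_n$. For fixed $\tau\in(0,1]$, comparison with $\hat u_n-\tau v_n/|v_n|$ gives $2\tau|v_n|\le\tau^2\|J_n\|+o_P(1)$. Letting $\tau\to0$,
$$J_n\hat u_n+\Delta_n=o_P(1). \tag{A.6}$$

**Step 3: part (a).** Apply Lemma A.3 to $K_n(v)$ for each fixed $v$. This gives $J_n\to I_m$ in probability and $\Delta_n\to\mathcal N(0,I_m)$ in law. So $\hat u_n=-\Delta_n+o_P(1)$, which proves (2.3).

For existence, let $(\tilde u_n,\tilde\gamma_n)$ minimize $Q_n$ over $\{|u|\le a\}\times\Gamma$. As in Step 2, $\tilde\gamma_n\to\gamma^0$. Hence $\tilde u_n$ minimizes $|u+\Delta_n|^2$ on the ball, up to $o_P(1)$. Thus $|\tilde u_n+\Delta_n|1\{|\Delta_n|\le a\}=o_P(1)$ for each fixed $a$. This remains true for some sequence $a=a_n\to\infty$, and the resulting estimator is a local QMLE.

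**Step 4: part (b).** Write $h=\gamma-\gamma^0$. By $\mathbf H_{2.7}$ and (A.1), $ES_n\ge cn|h|^2$ for small $|h|$. By Lemma A.1, $E\sup_{|h|\le\delta}|S_n-ES_n|^2\le Cn\delta^2$. In that neighbourhood, the probability that $S_n\le c4^j/2$ somewhere on the shell $2^j\le\sqrt n|h|<2^{j+1}$ is therefore at most $C4^{-j}$. Summing over large $j$ shows that $\hat h=O_P(n^{-1/2})$.

We have $\operatorname{tr}(P-I)-\log\det P=\frac12\|P-I\|_F^2+O(\|P-I\|^3)$ near $I$. Together with equicontinuity and Lemma A.1, this gives
$$S_n=h^\top U_nh+2h^\top Y_n+o_P(1)\quad\text{uniformly for }|h|\le a/\sqrt n .$$
Let $h^*=-U_n^{-1}Y_n=O_P(n^{-1/2})$. By (A.5), $S_n(\hat\gamma_n)\le S_n(\gamma^0+h^*)+o_P(1)$. Hence $(\hat h-h^*)^\top U_n(\hat h-h^*)=o_P(1)$. The vector $\sqrt nh^*$ is a sum of independent centred terms satisfying the Lindeberg condition, with covariance $\Omega_n$. Lemma A.3 gives the joint limit. ∎

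### A.3 Proof of Theorem 2.3

Only necessity remains. Suppose that (2.3) holds and that $\kappa_n\ge c>0$ along a subsequence. We pass to further subsequences freely. Let $Z\sim\mathcal N(0,I_m)$. By $\mathbf H_{2.8}$, independence and the Cauchy–Schwarz inequality,
$$\Pr(\xi+f\in\mathcal E)\le e^{C_0|f|^2/2}\Pr(\xi\in\mathcal E)^{1/2} \tag{A.7}$$
for all $f\in\mathbb R^{nr}$ and all Borel sets $\mathcal E$.

**Step 1: a compact part and a diffuse part.** This decomposition adapts the classical one for Gaussian quadratic forms (Sevast'yanov, 1961).

The matrix $\sum_i(K_{ni}^\top K_{ni}+K_{ni}K_{ni}^\top)$ has trace $2m$. Let $f_{n1},f_{n2},\dots$ be orthonormal eigenvectors, in order of decreasing eigenvalue. Identify $f_{nj}$ with the $j$th basis vector of $\ell^2$, and let $\Pi_k$ project on the first $k$ basis vectors. Then
$$\|K_{ni}-\Pi_kK_{ni}\Pi_k\|\le2\sqrt{2m/k}.$$
Along a subsequence all matrix entries converge. Hence $K_{ni}\to L_i$ in operator norm, where the $L_i$ are Hilbert–Schmidt and not all zero. Rotating the coordinates $u$ preserves (2.3) and (A.6). We may thus assume that $\operatorname{tr}(L_i^\top L_j)=(1-c_i)\delta_{ij}$, with $c_i\in[0,1]$ not all equal to $1$.

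Let $\mathcal T$ keep the strictly lower block triangular part of a matrix, in the original time coordinates. By Matsaev's theorem, $\mathcal T$ is bounded in the Schatten 4-norm, uniformly in the dimension (Gohberg & Krein, 1970, Chapter III). Consequently $\|\mathcal TF\|^2\le C\|F\|\|F\|_F$. Put
$$\tilde L_{ni}=\Pi_{nr}L_i\Pi_{nr},\qquad L_{ni}=\mathcal T\tilde L_{ni},\qquad R_{ni}=K_{ni}-L_{ni}=\mathcal T(K_{ni}-\tilde L_{ni}).$$
Then $\|R_{ni}\|\to0$, and so $\|\tilde L_{ni}-L_{ni}\|\to0$. A sequence that is bounded in Hilbert–Schmidt norm and tends to zero in operator norm tends weakly to zero in the Hilbert–Schmidt class. Since $\mathcal T$ is an orthogonal projection and $\|\tilde L_{ni}-L_i\|_F\to0$,
$$\|\tilde L_{ni}-L_{ni}\|_F^2=\operatorname{tr}\{\tilde L_{ni}^\top(\tilde L_{ni}-L_{ni})\}\to0 .$$
Therefore $\|L_{ni}-L_i\|_F\to0$ and $\operatorname{tr}(R_{ni}^\top R_{nj})\to c_i\delta_{ij}$.

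Write $\mathbf L_nf=(L_{n1}f,\dots,L_{nm}f)$, and define $\mathbf L$ likewise. For each $k$,
$$E|(L_{ni}\xi)^\top R_{nj}\xi|\le\sqrt k\,\|L_{ni}\|_F\|R_{nj}\|+\|(I-\Pi_k)L_{ni}\|_F\|R_{nj}\|_F ,$$
so the left side tends to zero. By Lemma A.3 and polarization,
$$(J_n)_{ij}=c_i\delta_{ij}+(L_{ni}\xi)^\top L_{nj}\xi+o_P(1).$$
Now (A.6) gives $|\Delta_{ni}|\le|\hat u_n|(c_i+|\mathbf L_n\xi|^2)+o_P(1)$. Hence, for all $y>0$,
$$\limsup_n\Pr\big\{|\Delta_{ni}|>y(c_i+|\mathbf L_n\xi|^2)+1\big\}\le\Pr(|Z|\ge y). \tag{A.8}$$

**Step 2: the compact part can be small.** We claim that for each $\varepsilon>0$ there are $\ell$ and $\pi_\varepsilon>0$ such that, for large $n$, the event
$$\mathcal A_n=\{|\mathbf L_n\xi|\le\varepsilon,\ \max_i|\xi^\top L_{ni}\xi|\le\ell\}$$
has probability at least $\pi_\varepsilon$.

Choose $k$ with $\|\mathbf L(I-\Pi_k)\|_F<\varepsilon/4$. For large $n$, with probability at least $1/2$, both $|\mathbf L_n(I-\Pi_k)\xi|\le\varepsilon/2$ and $|\Pi_k\xi|\le2\sqrt k$. Cover the ball of radius $2\sqrt k$ in the range of $\Pi_k$ by finitely many sufficiently small balls. For one of the centres $f$, $\Pr\{|\mathbf L_n(\xi-f)|\le\varepsilon\}$ exceeds a positive constant that does not depend on $n$. By (A.7), $\Pr\{|\mathbf L_n\xi|\le\varepsilon\}$ is also bounded below. Since $E(\xi^\top L_{ni}\xi)^2=\|L_{ni}\|_F^2$ is bounded, the claim follows for $\ell$ large.

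**Step 3: no $c_i$ lies in $(0,1)$.** Suppose that $0<c_i<1$. Take a joint limit in law $(N,X,T)$ of $(\xi^\top R_{ni}\xi,\ \xi^\top L_{ni}\xi,\ |\mathbf L_n\xi|)$. By Lemma A.3, $N\sim\mathcal N(0,c_i)$. We show that $N$ is independent of $(X,T)$.

Let $\eta_{jt}=f_{nj,t}^\top\xi_t$, where $f_{nj,t}$ is block $t$ of $f_{nj}$. For every matrix $F$,
$$E\Big(\sum_{s\ne t}\xi_t^\top F_{ts}\xi_s\Big)^2\le2\|F\|_F^2 .$$
We may therefore replace $\xi^\top L_{ni}\xi$ by $\sum_{j,l\le k}(L_i)_{jl}\sum_{s\ne t}\eta_{jt}\eta_{ls}$, and $|\mathbf L_n\xi|$ by $|\mathbf L\Pi_k\xi|$. The $L^2$ errors vanish as $n\to\infty$ and then $k\to\infty$. Both replacements are continuous functions of the vector
$$\sum_t(\eta_{jt},\ \eta_{jt}\eta_{lt})_{j,l\le k}. \tag{A.9}$$
It thus suffices to prove that $\xi^\top R_{ni}\xi$ is asymptotically independent of (A.9).

Put $\delta_n=\|R_{ni}\|^{1/2}$ and $\mathcal S_n=\{t:\max_{j\le k}|f_{nj,t}|>\delta_n\}$. This set has at most $k/\delta_n^2$ elements. Deleting the corresponding block rows and columns of $R_{ni}$ changes it by at most $2\sqrt{rk}\,\delta_n$ in Frobenius norm, and does not increase its operator norm. After this deletion:

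- the terms of (A.9) with $t\in\mathcal S_n$ are independent of the pair formed by the quadratic form and the remaining terms;
- the remaining sums of $\eta_{jt}\eta_{lt}$ are deterministic up to $o_P(1)$, by (W);
- the remaining sums of $\eta_{jt}$ are asymptotically independent of the quadratic form, by Lemma A.3.

This proves the independence. Step 2 gives $\Pr(T\le\varepsilon,|X|\le\ell)\ge\pi_\varepsilon$. Passing to the limit in (A.8),
$$\pi_\varepsilon\Pr\{|N|>y(c_i+\varepsilon^2)+\ell+1\}\le\Pr(|Z|\ge y).$$
Take logarithms, divide by $y^2$ and let $y\to\infty$. This yields $(c_i+\varepsilon^2)^2\ge c_i$, which is false for small $\varepsilon$.

**Step 4: an operator inequality.** Every $c_i$ is now $0$ or $1$. We claim that, for each $\varepsilon>0$, all $i$ and all $f\in\ell^2$,
$$|f^\top L_if|\le8\sqrt{C_0}\,\varepsilon\,|f|\,|\mathbf Lf|+C_\varepsilon|\mathbf Lf|^2. \tag{A.10}$$
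If $c_i=1$, then $L_i=0$ and there is nothing to prove. If $c_i=0$, then $\Delta_{ni}=\xi^\top L_{ni}\xi+o_P(1)$. Let
$$\mathcal E_n=\{x:|x^\top L_{ni}x|>y|\mathbf L_nx|^2+2\}.$$
By (A.8), $\limsup\Pr(\xi\in\mathcal E_n)\le2^{m/2}e^{-y^2/4}$.

Take a finitely supported $f$ with $|\mathbf Lf|<\varepsilon$. For large $n$, on $\mathcal A_n$ we have $|\mathbf L_n(\xi\pm f)|^2\le4\varepsilon^2$. The average of the two numbers $(\xi\pm f)^\top L_{ni}(\xi\pm f)$ is $\xi^\top L_{ni}\xi+f^\top L_{ni}f$. So one of them has modulus at least $|f^\top L_{ni}f|-\ell$.

Suppose that $0<y<(|f^\top L_if|-\ell-2)/(4\varepsilon^2)$. Then on $\mathcal A_n$, for large $n$, one of $\xi\pm f$ lies in $\mathcal E_n$. By (A.7),
$$\pi_\varepsilon\le2^{1+m/4}\exp(C_0|f|^2/2-y^2/8).$$
Thus $y\le2\sqrt{C_0}|f|+C_\varepsilon$, and consequently
$$|f^\top L_if|\le8\sqrt{C_0}\,\varepsilon^2|f|+C_\varepsilon .$$
By continuity this holds whenever $|\mathbf Lf|\le\varepsilon$. Applying it to $\varepsilon f/|\mathbf Lf|$ gives (A.10), the case $\mathbf Lf=0$ being trivial.

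**Step 5: triangularity contradicts (A.10).** Fix $0<\rho<\|\mathbf L\|_F$. In the original coordinates, the matrices $\operatorname{diag}(0,\dots,0,a,1,\dots,1)$, $0\le a\le1$, form a continuous path from $0$ to $I$. For large $n$, choose $O_n$ on this path with $\|\mathbf L_nO_n\|_F=\rho$.

Since $L_{ni}$ is strictly lower triangular, $O_nL_{ni}O_n=L_{ni}O_n$, and this matrix is again strictly lower triangular. Writing $\operatorname{sym}F=(F+F^\top)/2$, we get
$$\sum_i\|\operatorname{sym}(O_nL_{ni}O_n)\|_F^2=\rho^2/2. \tag{A.11}$$

On the other hand, (A.10) applied to $O_nf$ gives
$$|f^\top O_nL_iO_nf|\le\chi_n|f|\,|\mathbf LO_nf|,\qquad\chi_n=8\sqrt{C_0}\,\varepsilon+C_\varepsilon\|\mathbf LO_n\|_F .$$
By the Courant–Fischer formula, the $j$th largest positive eigenvalue of each of $\pm\operatorname{sym}(O_nL_iO_n)$ is at most $\chi_n$ times the $j$th singular value of $\mathbf LO_n$. Hence
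$$\|\operatorname{sym}(O_nL_iO_n)\|_F^2\le2\chi_n^2\|\mathbf LO_n\|_F^2 .$$
Sum over $i$, use $\|L_{ni}-L_i\|_F\to0$ and compare with (A.11). This gives
$$1/2\le2m\,(8\sqrt{C_0}\,\varepsilon+C_\varepsilon\rho)^2 .$$
Letting $\rho\to0$ and then $\varepsilon\to0$ gives a contradiction. ∎

### A.4 Proof of Theorem 3.1

Assumptions $\mathbf H_{3.1}$ and $\mathbf H_{3.2}$ give
$$\sum_{s<t\le n}\sup_\beta\|\partial\Psi_{ts}\|_F^2=O(n). \tag{A.12}$$
This implies $\mathbf H_{2.2}$. With $\mathbf H_{3.3}$, it shows that all eigenvalues of $V_n$ are of order $n$.

Split $\partial\Psi$ into the lags $t-s\le k$ and the rest. The first part has operator norm at most $C_k$. The Frobenius norm of the second is an arbitrarily small multiple of $\sqrt n$ when $k$ is large. Hence $\kappa_n\to0$. The same splitting, with equicontinuity on the first part, gives $\mathbf H_{2.5}$.

Choose $k_0$ so that the contribution of the lags up to $k_0$ to $V_n$ is at least $cnI$ for large $n$. By $\mathbf H_{3.1}$, for small $\rho$ and $|\beta-\beta^0|\le\rho$,
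$$\sum_{t\le n}\sum_{k\le k_0}\|\Psi_{t,t-k}(\beta)\|_F^2\ge cn|\beta-\beta^0|^2 ,$$
while each inner sum is at most $C|\beta-\beta^0|^2$. A fixed fraction of the inner sums must therefore exceed $c|\beta-\beta^0|^2/2$. This gives the hypothesis of Lemma A.2(a) on $\{1/n\le|\beta-\beta^0|\le\rho\}$, and also $\mathbf H_{2.3}$ on $\Theta_\rho$. Likewise, $\|P_t-I\|\le1/2$ and $\sum_{t\le n}\|P_t-I\|_F^2\ge cn|\gamma-\gamma^0|^2$ on $\Theta_\rho$, which gives $\mathbf H_{2.1}$.

Theorem 2.1 now yields strong consistency, over $\Theta_\rho$ or over $\Theta$ as stated.

It remains to prove that $\hat u_n$ is tight. Comparison with $(\beta^0,\hat\gamma_n)$ gives $\Phi_n(\hat\theta_n)\le0$. By (A.1) and Lemma A.2(a), eventually either $|\hat\beta_n-\beta^0|<1/n$ or
$$cn|\hat\beta_n-\beta^0|^2\le|M_n(\hat\theta_n)| .$$
By Lemma A.1 and (A.12), $E\sup_{|\beta-\beta^0|\le\delta,\,\gamma}M_n^2\le Cn\delta^2$. So the last inequality holds somewhere on the shell $2^j\le\sqrt n|\beta-\beta^0|<2^{j+1}$ with probability at most $C4^{-j}$. Summing over large $j$ proves tightness. The QMLE is therefore a local QMLE, and Theorem 2.2 applies. ∎

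### A.5 Proof of Theorem 3.2

By (3.2), $\tilde{\mathbf B}(\beta)\Psi(\beta)$ is affine in $\beta$ and vanishes at $\beta^0$. It thus equals its differential $\tilde{\mathbf B}(\beta^0)K_n(u)$, so that
$$\Psi(\beta)=T(\beta)K_n(u),\qquad T(\beta)=\tilde{\mathbf B}(\beta)^{-1}\tilde{\mathbf B}(\beta^0).$$
The blocks of $\partial\tilde{\mathbf B}$ are bounded, because $\tilde{\mathbf B}$ is affine and has bounded blocks on a set with nonempty interior. Also $\partial T=-\tilde{\mathbf B}^{-1}(\partial\tilde{\mathbf B})T$. By $\mathbf H_{3.5}$, the $(t,s)$ blocks of $T$, $T^{-1}$ and $\partial T$ are therefore bounded by $\tau'_{t-s}$, for a summable sequence $\tau'$. In particular $\|T^{-1}\|\le C$. Put
$$\Lambda_{ts}=\sum_{s<j\le t}\tau'_{t-j}\sum_i\|(K_{ni})_{js}\|_F .$$
Young's convolution inequality gives $\sum\Lambda_{ts}^2\le C$.

For $|u|\le a$, the blocks of
$$\partial\Psi/\partial u_i-K_{ni}=(T-I)K_{ni}+(\partial T/\partial u_i)K_n(u)$$
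have norm at most $C_a\|V_n^{-1/2}\|\Lambda_{ts}$. This proves $\mathbf H_{2.5}$.

Lemma A.1, applied to $P_t(\gamma)(T(\beta)K_{ni})_{ts}$, gives $|M_n|\le|u|\,O_P(1)$ uniformly on $\Theta$. Moreover $D_n\ge c\,u^\top J_nu$. Since $\Phi_n(\hat\theta_n)\le0$, we obtain
$$\hat u_n^\top J_n\hat u_n\le|\hat u_n|\,O_P(1).$$
If $\kappa_n\to0$, then $J_n\to I_m$ in probability by Lemma A.3. Hence $\hat u_n$ is tight and Theorem 2.2 applies. Conversely, (2.3) makes the QMLE a local QMLE, and Theorem 2.3 applies. ∎

### A.6 Proof of Theorem 3.3

*(i) implies (ii).* We have $E|\xi_{t-1}|^21\{|\xi_{t-1}|>1/2\}\ge3/4$. So (i) with $k=1$ implies the Lindeberg condition for $|\xi_t|/\sqrt n$, or equivalently
$$\sum_{t\le n}E\phi(|\xi_t|/\sqrt n)\to0. \tag{A.13}$$
Section A.4 gives $\mathbf H_{2.1}$, $\mathbf H_{2.5}$ and $\kappa_n\to0$ without any assumption on the innovations. The proof of Theorem 2.2(a) uses $\mathbf H_{2.6}$ only through (A.13) and through (A.4) for $R_n=K_n(v)$.

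To check (A.4), split the weights at lag $k$ and use $\phi(x+y)\le16\{\phi(x)+\phi(y)\}$. For $t-s\le k$ we have $b_{ts}\le C_k/\sqrt n$, so these lags contribute $o(1)$ by (i) and (A.13). Since $\phi(x)\le x^2$, the other lags contribute at most $C\sum_{t-s>k}b_{ts}^2$. By $\mathbf H_{3.2}$, this is arbitrarily small for large $k$.

*(ii) implies (i).* In the model $x_t=\gamma^{1/2}\xi_t$ with $\gamma^0=1$, consistency means that $|\xi|^2/n\to r$ in probability. These variables are nonnegative with mean $r$, so they are uniformly integrable. The classical criterion for convergence of sums of independent infinitesimal terms to a constant gives $\max_{t\le n}|\xi_t|^2/n\to0$ in probability. These two facts imply (A.13).

Fix $k$ and two coordinates $a,b$. Let $\mathcal I$ be the set of $t>k$ for which $\lfloor t/k\rfloor$ has a prescribed parity. Consider
$$x_t=\beta\,1\{t\in\mathcal I\}\,E_{ab}\,x_{t-k}+\xi_t,\qquad\beta^0=0,$$
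where $E_{ab}$ is a matrix unit. This model satisfies $\mathbf H_{3.1}$–$\mathbf H_{3.3}$, with $V_n=\#(\mathcal I\cap[1,n])\sim n/2$. By (A.13) and (W), $V_n^{-1}\sum_{t\in\mathcal I,\,t\le n}\xi_{t-k,b}^2\to1$ in probability. The normal equation and (2.3) then give
$$V_n^{-1/2}\sum_{t\in\mathcal I,\,t\le n}\xi_{t,a}\,\xi_{t-k,b}\xrightarrow{L}\mathcal N(0,1).$$
The pairs $\{t,t-k\}$, $t\in\mathcal I$, are disjoint. The summands are therefore independent and centred with variance one. By Feller's converse to the central limit theorem, they satisfy the Lindeberg condition. Taking both parities and all $a,b$ gives (i). ∎

## Appendix B. Checking the examples

### B.1 Example 1

Here $\partial\Psi_{ts}=b_t\prod_{s<j<t}(1-\beta^0b_j)$. By telescoping, every column sum is at most $1/\beta^0$. Since $b_t\le b_s$, the same holds for every row sum. Schur's test gives $\|\partial\Psi\|\le1/\beta^0$, which is the stated bound on $\kappa_n$.

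Let $b_t=t^{-\alpha}$. The row bound gives $\sum_s(\partial\Psi_{ts})^2\le b_t/\beta^0$. The products are bounded below for $t-s\le t^\alpha/2$, so this sum is also at least $cb_t$ for large $t$. Hence $V_n$ is of order $\sum_{t\le n}t^{-\alpha}$.

### B.2 Example 2

Let $a_t(\beta)=\beta+t^4\beta^5$. At $\beta=0$, the only nonzero derivative weight of order at most three is $\psi_{t11}=-1$. The innovations are bounded and the multiple sums of ALM vanish. All their hypotheses follow, with $V=W=1$.

For $\beta>0$, both $a_t(\beta)$ and $a_t'(\beta)$ increase with $t$. Chebyshev's sum inequality gives
$$Q_n'(\beta)=\sum_{t=2}^na_t'(a_t-\xi_t\xi_{t-1})\ge\sum_{t=2}^na_t'(a_t-1)\ge\frac1{n-1}\sum_{t=2}^na_t'\ \sum_{t=2}^n(a_t-1).$$
For $\beta\ge n^{-2/3}$, the average of the $a_t$ is at least $cn^{2/3}$. So $Q_n'(\beta)>0$ for large $n$. The case $\beta\le-n^{-2/3}$ is symmetric.

### B.3 Example 3

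In (a), the QMLE is the projection of $n^{-1}\sum_{t\le n}\xi_t^2$ on $\Gamma$. Put $\pi_t=\min\{\bar F(\sqrt t),1/(2t)\}$. Cauchy's condensation test gives $\sum\pi_t=\infty$. Let $\xi_t$ be symmetric, with $\xi_t^2=t$ with probability $\pi_t$ and $\xi_t^2=(1-t\pi_t)/(1-\pi_t)\le1$ otherwise. These variables have unit variance and the required tails. By the second Borel–Cantelli lemma, $\xi_t^2=t$ infinitely often. Hence, almost surely, $n^{-1}\sum\xi_t^2$ does not converge to $1$. The statement on fourth moments is the converse of the central limit theorem for i.i.d. variables.

In (b), the block $\Psi_{t,t-1}$ is minus the error in the coefficient matrix, so $\mathbf H_{2.3}$ holds with $k_0=1$. In (c), $V_n=n^2$, and $\hat u_n=\xi_1\xi_2\sim\mathcal N(0,1)$ with probability tending to one.
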